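\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A direct proof of the Adimurthi--Tintarev theorem\\
on the Moser functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded domain. Adimurthi and Tintarev showed
that if $J(u)=\int_\Omega(e^{4\pi u^2}-1)\dx$ jumps in the limit along a
weakly convergent sequence in the unit ball of $H_0^1(\Omega)$, then the
sequence is asymptotic in norm to translates of concentrating Moser
functions, up to sign. We give a short elementary proof. The kernel that
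recovers a function from its gradient agrees, on an annulus, with a multiple
of the gradient of a Moser function, and the contribution of the rest of the
kernel is bounded outside a small set. The proof needs no profile
decomposition, no symmetrization and no concentration-compactness principle,
and it works in every dimension.
\\[3mm]
\noindent{\em 2020 MSC:}\quad Primary 46E35; Secondary 35A23, 35J20.
\end{abstract}

\section{Introduction}

This paper gives a direct proof of the description, due to Adimurthi and
Tintarev \cite{AT}, of the sequences that are responsible for the loss of
compactness in the Trudinger--Moser inequality. For a bounded domain
$\Omega\subset\R^2$, that inequality (Trudinger \cite{Trudinger}, Moser
\cite{Moser}) asserts that the Moser functional
\begin{equation}\label{J}
J(u)=\int_\Omega\bigl(e^{4\pi u^2}-1\bigr)\dx
\end{equation}
is bounded on $\mathcal B=\{u\in H_0^1(\Omega):\ \|\nabla u\|_2\le1\}$.
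We extend functions in $H^1_0(\Omega)$ by zero, take all norms over $\R^2$,
and write $(v,w)=\int_{\R^2}\nabla v\cdot\nabla w\dx$. The unit disc is $B$,
and $|E|$ is the Lebesgue measure of $E$. For $s\in(0,1)$, the Moser function
$m_s$ vanishes outside $B$ and is given in $B$ by
\begin{equation}\label{MF}
m_s(x)=h(s)\min\Bigl\{\frac{\log(1/|x|)}{\log(1/s)},\,1\Bigr\},
\qquad h(s)=\Bigl(\frac1{2\pi}\log\frac1s\Bigr)^{1/2}.
\end{equation}
Its translates $m_{s,\zeta}=m_s(\cdot-\zeta)$ satisfy
$\|\nabla m_{s,\zeta}\|_2=1$.

By a theorem of Lions \cite[Theorem I.6]{Lions} (see also \cite{CCH}), weak
continuity of $J$ on $\mathcal B$ can fail only along sequences whose energy
concentrates at a single point. Adimurthi and Tintarev determined the shape
of these sequences. They build a profile decomposition in $H_0^1$ from the
substitutions $z\mapsto\zeta+z^j$, and use rearrangements and averaging
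operators to show that its remainder vanishes in $\exp L^2$. They then
reduce to one radial profile, which they identify by means of Moser's
calculations. Decompositions of the same kind were obtained by Bahouri,
Majdoub and Masmoudi \cite{BMM} through capacity estimates, and by Bahouri
and Perelman \cite{BP} through Fourier analysis. These results describe
sequences with any number of profiles, which is more than the theorem on $J$
requires.

Our proof works with one function at a time. We write $v(x)$ as a potential
of $\nabla v$ and observe that the annulus $s<|y-x|<1$ contributes exactly
$h(s)\,(v,m_{s,x})$. What is left is bounded outside a set of measure $s^2$.
So $e^{4\pi v^2}$ is bounded in some $L^p$ with $p>1$, unless
$|(v,m_{s,x})|$ is close to $1$ for some $x$ and some small $s$. In that
case $v$ is close to $\pm m_{s,x}$, because both lie in the unit ball of a
Hilbert space.

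The ingredients have known sources. Cutting a potential kernel at a radius
adapted to a level set is the classical way to prove weak type estimates
\cite[Chapter V, \S1]{Stein}, and Hedberg \cite{Hedberg} used such a cut to
prove exponential integrability. Adams \cite{Adams} derived sharp
exponential inequalities from potential representations. For radial
functions, the pairing with $m_s$ is the basis of \cite[Appendix B]{AT},
which follows \cite{Moser} and \cite{AOT}. Our bound for the inner part of
the potential is a counterpart of Solimini's averaging inequality
\cite{Solimini}, which is applied on level sets in \cite[Lemma 3.5]{AT}.
What we add is to keep the annular part as an exact scalar product. This
retains the sharp constant and locates the center $\zeta$, with no reduction
to the radial case.

The result is the following.

\begin{theorem}[Adimurthi--Tintarev]\label{main}
Let $\Omega\subset\R^2$ be a bounded domain. Suppose that $u_k\in\mathcal B$,
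$u_k\rightharpoonup u$ and $\liminf J(u_k)>J(u)$. Then there are points
$\zeta_k\in\Omega$, numbers $s_k\in(0,1)$ with $s_k\to0$, and signs
$\eps_k\in\{-1,1\}$ such that
\begin{equation}\label{concl}
u_k-\eps_k\,m_{s_k}(\cdot-\zeta_k)\to0\quad\text{in }H^1(\R^2).
\end{equation}
\end{theorem}

The conclusion holds for the whole sequence. The signs are omitted in
\cite[Theorem 1.1]{AT}, but $J$ is even, and without them the statement is
false. For nonnegative $u_k$ one can take $\eps_k=1$.

Section 2 contains the estimate described above, and Theorem~\ref{main} is
deduced from it in Section 3. Besides the potential formula, we use only the
inequalities of Cauchy--Schwarz, Young, Chebyshev and Friedrichs and the
theorems of Rellich and Vitali. The Trudinger--Moser inequality itself is
not needed. The appendices are not part of the proof. Appendix A justifies
the two claims about signs, and Appendix B extends the theorem to
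$W_0^{1,N}$ for all $N\ge2$.

\section{Level set estimate in $H_0^1$}

Let $K(z)=z/(2\pi|z|^2)$. Every $v\in H_0^1(\Omega)$ satisfies
\begin{equation}\label{pot}
v(x)=\int_{\R^2}K(x-y)\cdot\nabla v(y)\dy\quad\text{for a.e. }x\in\Omega.
\end{equation}
This is the standard formula \cite[Lemma 7.14]{GT}, obtained for smooth $v$
by averaging $v(x)=-\int_0^\infty e\cdot\nabla v(x+re)\,\mathrm dr$ over unit
vectors $e$. Differentiating \eqref{MF}, with $\log(1/s)=2\pi h(s)^2$, gives
\begin{equation}\label{grad}
h(s)\,\nabla m_{s,x}(y)=K(x-y)\,\mathbf 1_{\{s<|x-y|<1\}}
\quad\text{for a.e. }y.
\end{equation}

\begin{lemma}\label{level}
Let $v\in\mathcal B$ and $s\in(0,1)$. For all $x\in\Omega$ outside a set of
measure at most $s^2$,
\begin{equation}\label{pointwise}
|v(x)|\le h(s)\,|(v,m_{s,x})|+1+|\Omega|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Split the integral \eqref{pot} into three parts.

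The part over $|x-y|\le s$ is the convolution of $\nabla v$ with a kernel of
$L^1$-norm $\int_{|z|\le s}|K|=s$. By Young's inequality its $L^2$-norm is at
most $s$. By Chebyshev's inequality its modulus is at most $1$ outside a set
of measure at most $s^2$.

The part over $s<|x-y|<1$ equals $h(s)\,(v,m_{s,x})$, by \eqref{grad}.

In the part over $|x-y|\ge1$ we have $|K|\le1$, so its modulus is at most
$\int_\Omega|\nabla v|\le|\Omega|^{1/2}$.
\end{proof}

We measure how close $v\in\mathcal B$ is to a concentrated Moser function by
\begin{equation}\label{theta}
\theta(v)=\sup\bigl\{|(v,m_{s,\zeta})|-s:\ \zeta\in\Omega,\ 0<s<1\bigr\}\le1.
\end{equation}
The term $-s$ serves only to force $s_k\to0$ in the theorem.

\begin{proposition}\label{integrability}
Let $0<a<1$ and $1<p<a^{-2}$. Then $\int_\Omega e^{4\pi pv^2}\dx$ is bounded
on the set $\{v\in\mathcal B:\ \theta(v)\le a\}$.
\end{proposition}

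\begin{proof}
For $j=1,2,\dots$ apply Lemma~\ref{level} with $s=e^{-2\pi j^2}$. Then
$h(s)=j$ and $h(s)\,|(v,m_{s,x})|\le j(a+s)\le aj+1$ for all $x\in\Omega$.
Hence, with $c=2+|\Omega|^{1/2}$,
\[
\bigl|\{|v|>aj+c\}\bigr|\le e^{-4\pi j^2}.
\]
Dividing $\Omega$ according to these levels, we get
\[
\int_\Omega e^{4\pi pv^2}\dx\le|\Omega|\,e^{4\pi p(a+c)^2}
+\sum_{j=1}^\infty e^{4\pi p(aj+a+c)^2-4\pi j^2},
\]
and the series converges because $pa^2<1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We claim that $\theta(u_k)\to1$. Otherwise $\theta(u_k)\le a$ on a
subsequence, for some $a\in(0,1)$, and by Rellich's theorem we may assume
that $u_k\to u$ a.e.\ on this subsequence. By
Proposition~\ref{integrability}, $e^{4\pi u_k^2}$ is bounded in
$L^p(\Omega)$ for some $p>1$, and is therefore uniformly integrable.
Vitali's theorem gives $J(u_k)\to J(u)$ on the subsequence, contrary to the
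hypothesis.

By \eqref{theta}, we can now choose $\zeta_k\in\Omega$, $s_k\in(0,1)$ and
$\eps_k\in\{-1,1\}$ so that
\[
\eps_k(u_k,m_{s_k,\zeta_k})-s_k\to1 .
\]
The first term is at most $1$. Hence it tends to $1$, and $s_k\to0$.
Consequently
\[
\|\nabla(u_k-\eps_km_{s_k,\zeta_k})\|_2^2
\le2-2\eps_k(u_k,m_{s_k,\zeta_k})\to0 .
\]
All these differences are supported in one fixed disc, so Friedrichs'
inequality yields \eqref{concl}.\hfill\qed

\begin{remark}\label{lions}\rm
Since $0\le m_s(x)\le(2\pi h(s))^{-1}\log(1/|x|)$ in $B$, we have $m_s\to0$
in $L^2$ as $s\to0$. Thus \eqref{concl} implies $u=0$. Together with Fatou's
lemma, this recovers Lions' result that $J$ is weakly continuous on
$\mathcal B$ at every nonzero point.
\end{remark}

\appendix
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix A. The signs in Theorem~\ref{main}}

Both claims about signs follow from one consequence of Lemma~\ref{level}.

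\begin{lemma}\label{cap}
Let $D\subset\R^2$ be a bounded domain, $f_k\in H_0^1(D)$ and $s_k\to0$. If
$f_k\ge h(s_k)$ on a disc of radius $s_k$, then
$\liminf\|\nabla f_k\|_2\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{level} in $D$ to $v=f_k/\|\nabla f_k\|_2$, with $s=s_k$. The
disc has measure $\pi s_k^2>s_k^2$, so \eqref{pointwise} holds on a part of
it of positive measure. Hence
$h(s_k)\le\|\nabla f_k\|_2\,(h(s_k)+1+|D|^{1/2})$, while $h(s_k)\to\infty$.
\end{proof}

Suppose that $u_k\ge0$ in Theorem~\ref{main}. If $\eps_k=-1$ on a
subsequence, then Lemma~\ref{cap}, applied to $f_k=u_k+m_{s_k,\zeta_k}$ in a
large disc $D$, contradicts \eqref{concl}. So $\eps_k=1$ for all large $k$.

To see that the signs are needed in general, take $\Omega=B$ and
$u_k=-m_{s_k}$ with $s_k\to0$. Then $u_k\rightharpoonup0$ by
Remark~\ref{lions}, and $J(u_k)\ge\pi s_k^2(s_k^{-2}-1)\to\pi>J(0)$. Let
$t_k\in(0,1)$ and $\zeta_k\in\bar B$ be arbitrary, and fix
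$\chi\in C_0^\infty(B)$ equal to $1$ near the origin. For large $k$,
Lemma~\ref{cap} applies to
\[
f_k=\chi\,(m_{t_k,\zeta_k}-u_k)=\chi\,(m_{t_k,\zeta_k}+m_{s_k}).
\]
Therefore $u_k-m_{t_k,\zeta_k}$ does not tend to zero, even in $H^1(B)$.

\setcounter{section}{2}\setcounter{theorem}{0}\setcounter{equation}{0}
\section*{Appendix B. Moser functional in higher dimensions}

Let $N\ge2$ and $N'=N/(N-1)$, let $\omega$ be the area of the unit sphere in
$\R^N$, and put $\alpha_N=N\omega^{1/(N-1)}$. Here norms are taken over
$\R^N$, and $m_s$ is defined by \eqref{MF} with
$h(s)=\omega^{-1/N}(\log\frac1s)^{1/N'}$. Then $\|\nabla m_s\|_N=1$ and
$s^N=e^{-\alpha_Nh(s)^{N'}}$. For $N\ge3$, the next statement is obtained in
\cite[Appendix B]{AT} only for radial functions on a ball.

\begin{theorem}
Let $\Omega\subset\R^N$ be a bounded domain, and let
$J(u)=\int_\Omega(e^{\alpha_N|u|^{N'}}-1)\dx$. Suppose that
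$u_k\rightharpoonup u$ in $W_0^{1,N}(\Omega)$, $\|\nabla u_k\|_N\le1$ and
$\liminf J(u_k)>J(u)$. Then
$u_k-\eps_km_{s_k,\zeta_k}\to0$ in $W^{1,N}(\R^N)$ for some
$\zeta_k\in\Omega$, $s_k\to0$ and $\eps_k\in\{-1,1\}$.
\end{theorem}

\begin{proof}
Replace the scalar product $(v,m_{s,x})$ everywhere by
\[
\ell_{s,x}(v)=\int_{\R^N}|\nabla m_{s,x}|^{N-2}\nabla m_{s,x}\cdot\nabla v\dy .
\]
Then $\ell_{s,x}(m_{s,x})=1$, and $|\ell_{s,x}(v)|\le\|\nabla v\|_N$ by
H\"older's inequality. Formula \eqref{pot} holds with
$K(z)=z/(\omega|z|^N)$, and \eqref{grad} becomes
\[
h(s)\,|\nabla m_{s,x}(y)|^{N-2}\nabla m_{s,x}(y)
=K(x-y)\,\mathbf 1_{\{s<|x-y|<1\}} .
\]
We still have $\int_{|z|\le s}|K|=s$. For $\|\nabla v\|_N\le1$, the proof of
Lemma~\ref{level}, with $L^N$ in place of $L^2$, therefore gives
\[
|v(x)|\le h(s)\,|\ell_{s,x}(v)|+1+\omega^{-1}|\Omega|^{1/N'}
\]
outside a set of measure at most $s^N$. Suppose that $\theta(v)\le a$ with
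$0<a<1$, and choose $s$ with $h(s)=j$. Since $s\,h(s)$ is bounded on
$(0,1)$, we get $|\{|v|>aj+c\}|\le e^{-\alpha_Nj^{N'}}$, with $c$ depending
only on $N$ and $|\Omega|$. Summing over $j$ as in
Proposition~\ref{integrability} bounds $e^{\alpha_N|v|^{N'}}$ in
$L^p(\Omega)$ for $1<p<a^{-N'}$.

As in Section 3, it follows that $\theta(u_k)\to1$, so that
$\lambda_k:=\ell_{s_k,\zeta_k}(\eps_ku_k)\to1$ for suitable
$\zeta_k\in\Omega$, $s_k\to0$ and $\eps_k=\pm1$. Clarkson's inequality
$|\frac{\xi+\eta}2|^N+|\frac{\xi-\eta}2|^N\le\frac12(|\xi|^N+|\eta|^N)$,
valid for $\xi,\eta\in\R^N$ since $N\ge2$, gives
\[
\Bigl\|\nabla\frac{\eps_ku_k-m_{s_k,\zeta_k}}2\Bigr\|_N^N
\le1-\Bigl\|\nabla\frac{\eps_ku_k+m_{s_k,\zeta_k}}2\Bigr\|_N^N
\le1-\Bigl|\frac{\lambda_k+1}2\Bigr|^N\to0 .
\]
Friedrichs' inequality completes the proof.
\end{proof}

\end{document}
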